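\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[capitalize]{cleveref}

\renewcommand\Pr{\mathop{\mathbf{Pr}}}
\newcommand\E{\mathop{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pseq}{\mathcal{P}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\tcoal}{t_{\mathrm{coal}}}
\newcommand{\tmeet}{t_{\mathrm{meet}}}
\newcommand{\tsep}{t_{\mathrm{sep}}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\crefname{equation}{}{}

\title{Short Proofs for Reversible Random Walks on Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a random walk use a different reversible transition matrix at each step, and let these matrices share a stationary distribution.
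Shimizu and Shiraga bounded the mixing, hitting, cover, and coalescing times of such walks by the worst hitting time $H$ and relaxation time of the individual matrices.

We give short, self-contained proofs of their three main theorems.
The largest change concerns the coalescing time.
Earlier proofs, including those for a static graph, wait for the walkers to mix and then prescribe which walkers may absorb which others at each time.
We instead add new stationary walkers whenever they are needed.
This removes the mixing estimate, the schedule, and the concentration bounds from the argument.
It shows that, for lazy walks, fewer than $2k$ walkers remain after at most $16H/k$ steps in expectation.
The case $k=1$ is the coalescing time bound.
\end{abstract}

\section{Introduction}
When the edges of a graph change over time, a random walk on it can be much slower than on any one of its snapshots.
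Avin, Kouck\'y, and Lotker~\cite{AKL18} found a sequence of stars on which the lazy simple random walk needs exponential time to reach a given vertex.
In their example the stationary distribution keeps moving.
If it stays fixed, polynomial bounds return~\cite{AKL18,SZ19}.

Shimizu and Shiraga~\cite{SS21} gave this phenomenon a general form.
They showed that the standard bounds on mixing, hitting, cover, and coalescing times in terms of the hitting time survive when the transition matrix varies, provided that it remains reversible with respect to one distribution.
Their coalescing time bound contains the static theorem of Oliveira and Peres~\cite{OP19}.
That theorem is the discrete-time version of Oliveira's solution~\cite{Oli12} to a problem of Aldous and Fill~\cite{AF02}.

The purpose of this paper is to prove these bounds more simply.
The proofs use only the Markov property, elementary inequalities, and the spectral theorem for symmetric matrices.

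\subsection{Our results}
Let $V$ be a set of $n\geq 2$ vertices.
Call a sequence $\Pseq=(P_t)_{t\geq1}$ of transition matrices on $V$ \emph{admissible} if every $P_t$ is irreducible and there is a probability distribution $\pi$ with
\[
\pi(u)P_t(u,v)=\pi(v)P_t(v,u)\qquad\text{for all $t\geq 1$ and $u,v\in V$.}
\]
Call it \emph{lazy} if $P_t(v,v)\geq1/2$ for all $t$ and $v$.
A walk driven by $\Pseq$ takes its $t$-th step using $P_t$.
Put
\[
H=\sup_{t\geq1}\thit(P_t)\qquad\text{and}\qquad R=\sup_{t\geq1}\trel(P_t),
\]
where $\thit(P)$ and $\trel(P)$ are the maximum expected hitting time and the relaxation time of the static chain $P$.
These are $t_{\mathrm{HIT}}(\Pseq)$ and $t_{\mathrm{REL}}(\Pseq)$ in the notation of~\cite{SS21}.
The remaining definitions are in \cref{sec:notation}.
The following theorems are Main results 1, 2, and 3 of~\cite{SS21}, under the same hypotheses and with explicit constants.

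\paragraph*{Mixing time.}
The first bound concerns the uniform mixing time $\tmix(\epsilon)$ and the separation time $\tsep$.

\begin{theorem}\label{thm:mix}
If $\Pseq$ is admissible and lazy, then for every $0<\epsilon<1$,
\[
\tmix(\epsilon)\leq 2\lceil H\rceil+\lceil R\log\epsilon^{-1}\rceil .
\]
Moreover, $\tsep\leq\tmix(1/2)\leq 6H$.
\end{theorem}

\paragraph*{Hitting time and cover time.}
The second concerns $k$ independent walkers and does not require laziness.

\begin{theorem}\label{thm:hit}
If $\Pseq$ is admissible, then for every integer $k\geq1$,
\[
\thit^{(k)}\leq 8\tsep+\frac{6H}{k}
\qquad\text{and}\qquad
\tcov^{(k)}\leq 8\tsep+\frac{16H\log n}{k}.
\]
If $\Pseq$ is also lazy, then $\thit^{(1)}=O(H)$ and $\tcov^{(1)}=O(H\log n)$.
\end{theorem}

\paragraph*{Meeting time and coalescing time.}
For coalescing walks the proof gives more than the bound $\tcoal=O(H)$ of~\cite{SS21}.

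\begin{theorem}\label{thm:coal}
Let $\Pseq$ be admissible and lazy, and let $k\geq1$ be an integer.
From any initial configuration, the expected time until fewer than $2k$ coalescing walkers remain is at most $16H/k$.
In particular, $\tmeet\leq\tcoal\leq16H$.
\end{theorem}

For comparison, the proof in~\cite{SS21} gives a constant of about $85\cdot10^5$ in place of $16$.
Oliveira's bound on the time to reach $k$ walkers, for static chains in continuous time, is of order $\thit/k+\tmix$~\cite[Theorem~1.2]{Oli12}.
\cref{thm:coal} has no mixing term.

\subsection{Proof overview}
Everything rests on one fact about a single matrix: on functions that vanish at a given vertex, its bilinear form has norm at most $1-1/H$ (\cref{lem:contract}).
This fact is known.
The proofs in~\cite{OP19,SS21} use a quasistationary distribution and, to compare two different vertices, the square root of the matrix.
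We use the Cauchy--Schwarz inequality for both purposes.

\paragraph*{Mixing time (\cref{sec:mix}).}
The proof in~\cite{SS21} bounds the one-step decrease of the variance from below.
It solves the resulting recursion scale by scale in a separate lemma, and then reverses time to pass from $\ell^2$ to $\ell^\infty$.
We observe that the decrease of the variance controls the $\ell^\infty$ distance itself.
Two telescoping sums then prove the theorem.

\paragraph*{Hitting and cover times (\cref{sec:hit}).}
Here we keep the plan of~\cite{SS21}: after $\tsep$ steps, a fair coin decides whether a walker is stationary.
We treat hitting and covering in one argument, and the symmetry of the coins replaces the Chernoff bound.

\paragraph*{Meeting and coalescing times (\cref{sec:coal}).}
A stationary walker avoids a given trajectory for $t$ steps with probability at most $e^{-t/H}$.
So $k$ independent stationary walkers should absorb a constant fraction of the others in about $H/k$ steps.
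As Oliveira explains~\cite{Oli12}, there are two obstacles.
The absorbing walkers are not stationary, and they may themselves be absorbed.

The proofs in~\cite{Oli12,OP19,SS21} deal with these obstacles as follows.
They divide the walkers into groups of sizes $1,2,4,\dots$ and wait for the chain to mix.
They show by Chernoff bounds that, with some small constant probability, every group contains many stationary walkers.
They then compare the process with one in which each group may kill only during its own time window, and they restart if the attempt fails.

We do not look for the absorbing walkers inside the system.
We add $k$ new walkers, called \emph{guards}, which start from $\pi$ and never merge.
This costs only an additive $k$ in the count of walkers (\cref{lem:guards}), and both obstacles disappear.
Going from fewer than $4k$ walkers to fewer than $2k$ then takes $O(H/k)$ expected steps.
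Guards exist only in the analysis of one such stage, so the next stage can use a fresh set.

\subsection{Related work}

\paragraph*{Random walk on a static graph.}
The moving-target estimate in \cref{lem:avoid} is the Meeting Time Lemma of Oliveira~\cite{Oli12}, in the discrete form of~\cite{OP19} and the dynamic form of~\cite{SS21}.
Applying it to many walkers after conditioning on one trajectory, on time scales $H/2^j$, is also Oliveira's idea.
Comparisons with a process in which some mergers are suppressed appear in~\cite[Proposition~3.4]{Oli12} and in the immortal process of Kanade, Mallmann-Trenn, and Sauerwald~\cite{KMS19}.
These are the closest precedents for \cref{lem:guards}.
In both, the protected walkers are chosen among the original ones.
Our contribution is to supply them from outside, already stationary, and to replace them at every stage.
Hermon, Li, Yao, and Zhang~\cite{HLYZ} study the early decay of the number of walkers by other methods, for continuous-time chains with symmetric rates.

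The proof of \cref{lem:contract} is the classical Schur test.
Using the expected exit time as a test function is a familiar way to bound a principal Dirichlet eigenvalue; compare Donsker and Varadhan~\cite{DV76}.
Static versions of \cref{thm:mix,thm:hit} can be found in~\cite{LP17} and in~\cite{ER09,ES11}, respectively.

\paragraph*{Random walk on dynamic graphs.}
Saloff-Coste and Z\'u\~niga~\cite{SZ07} obtained mixing bounds by multiplying one-step spectral bounds, which is how $R$ enters \cref{thm:mix}.
Sauerwald and Zanetti~\cite{SZ19} used a Nash-type recursion for the variance on dynamic graphs.
Shimizu and Shiraga~\cite{SS21} expressed it through $H$ by subtracting a constant so that the density vanishes at a vertex.
We use both ideas.
The paper~\cite{SS21} also contains exponential lower bounds and applications to Metropolis walks, pull voting, and edge-Markovian graphs, which we do not revisit.

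\section{Notations and definitions}\label{sec:notation}
Fix an admissible sequence $\Pseq$.
We assume $H<\infty$, since otherwise there is nothing to prove.
Logarithms are natural.
A \emph{walk} is a Markov chain $(X_t)_{t\geq0}$ with $\Pr[X_t=v\mid X_{t-1}=u]=P_t(u,v)$.
Write $P_{[a,b]}=P_aP_{a+1}\cdots P_b$, the empty product being the identity.

For a single matrix $P$, let $\thit(P)$ be the maximum over $u,w$ of the expected time for the chain $P$ to reach $w$ from $u$.
Let $\trel(P)=1/(1-\lambda_\star(P))$, where $\lambda_\star(P)$ is the largest absolute value of an eigenvalue other than $1$.
For the sequence $\Pseq$, define
\begin{align*}
\tmix(\epsilon)&=\inf\bigl\{t\geq0:\ |P_{[s+1,s+t]}(u,v)/\pi(v)-1|\leq\epsilon\text{ for all }s\geq0,\ u,v\in V\bigr\},\\
\tsep&=\inf\bigl\{t\geq0:\ P_{[s+1,s+t]}(u,v)\geq\pi(v)/2\text{ for all }s\geq0,\ u,v\in V\bigr\}.
\end{align*}
Thus $1\leq\tsep\leq\tmix(1/2)$.

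For $k$ independent walks, $\thit^{(k)}$ is the expected time until one of them visits a target vertex, maximized over the target and the starting positions.
Likewise, $\tcov^{(k)}$ is the maximum expected time until together they have visited all of $V$.

We describe \emph{coalescing walks} by the set $A_t$ of occupied vertices.
Given the past, each $v\in A_t$ independently draws a destination from $P_{t+1}(v,\cdot)$, and $A_{t+1}$ is the set of destinations.
In particular, $|A_t|$ never increases.
The coalescing time $\tcoal$ is the expected time until $|A_t|=1$, maximized over nonempty $A_0$.
The meeting time $\tmeet$ is the same maximum restricted to $|A_0|=2$.

For $f,g\in\mathbb{R}^V$, let
\[
\langle f,g\rangle=\sum_{v\in V}\pi(v)f(v)g(v),\qquad
\|f\|=\langle f,f\rangle^{1/2},\qquad
\|f\|_\infty=\max_{v\in V}|f(v)|,
\]
and let $\one$ be the constant function $1$.
We use four elementary facts.
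\begin{enumerate}
\item[(F1)] Each $P=P_t$ is self-adjoint for $\langle\cdot,\cdot\rangle$, and $(\mu P)/\pi=P(\mu/\pi)$ for every measure $\mu$ on $V$. Both statements are reversibility.
\item[(F2)] If $P=P_t$ is lazy, then $2P-I$ is a transition matrix, so the eigenvalues of $P$ lie in $[0,1]$. Hence $\|Pf\|^2\leq\langle f,Pf\rangle$ for all $f$.
\item[(F3)] $H\geq n/2\geq1$. Indeed, from any starting vertex, the hitting times of the other $n-1$ vertices are distinct positive integers, so their average is at least $n/2$.
\item[(F4)] A shifted sequence $(P_{s+t})_{t\geq1}$ is admissible, and its parameters are at most $H$ and $R$. So the estimates below hold from any starting time.
\end{enumerate}

\section{Mixing time}\label{sec:mix}

\subsection{Key lemmas}
Throughout this subsection, $P$ is one of the matrices $P_t$ and $\theta=1-1/H$.

\begin{lemma}\label{lem:contract}
Let $f,g\in\mathbb{R}^V$ satisfy $f(w)=0$ and $g(w')=0$.
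If $w=w'$, or if $P$ is lazy, then
\[
|\langle f,Pg\rangle|\leq\theta\,\|f\|\,\|g\|.
\]
\end{lemma}
\begin{proof}
Suppose first that $w=w'$.
Let $h(u)$ be the expected time for the chain $P$ to reach $w$ from $u$.
Then $h(w)=0$.
For $u\neq w$ we have $1\leq h(u)\leq H$, and so $(Ph)(u)=h(u)-1\leq\theta h(u)$.
By the Cauchy--Schwarz inequality and reversibility,
\begin{align*}
\langle f,Pg\rangle^2
&\leq\Biggl(\sum_{u,v\neq w}\pi(u)P(u,v)\frac{h(v)}{h(u)}f(u)^2\Biggr)
\Biggl(\sum_{u,v\neq w}\pi(v)P(v,u)\frac{h(u)}{h(v)}g(v)^2\Biggr)\\
&\leq\theta\|f\|^2\cdot\theta\|g\|^2 .
\end{align*}
If $P$ is lazy, the form $\langle\cdot,P\,\cdot\rangle$ is positive semidefinite by (F2).
Hence $\langle f,Pg\rangle^2\leq\langle f,Pf\rangle\langle g,Pg\rangle$, and the first case applies to each factor.
\end{proof}

\begin{lemma}\label{lem:drop}
If $P$ is lazy and $\langle f,\one\rangle=0$, then $\|f\|_\infty^2\leq H\bigl(\|f\|^2-\|Pf\|^2\bigr)$.
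\end{lemma}
\begin{proof}
Fix $w\in V$ and put $g=f-f(w)\one$, so that $g(w)=0$.
By (F2) and \cref{lem:contract}, $\|Pg\|^2\leq\langle g,Pg\rangle\leq\theta\|g\|^2$.
Both $f$ and $Pf$ are orthogonal to $\one$, so $\|g\|^2=\|f\|^2+f(w)^2$ and $\|Pg\|^2=\|Pf\|^2+f(w)^2$.
Therefore
\[
\|f\|^2-\|Pf\|^2=\|g\|^2-\|Pg\|^2\geq\frac{\|g\|^2}{H}\geq\frac{f(w)^2}{H}.\qedhere
\]
\end{proof}

\subsection{Upper bound of mixing time}
\begin{proof}[Proof of \cref{thm:mix}]
By (F4) it suffices to consider a walk started at time $0$ from an arbitrary vertex.
Let $\mu_t$ be its distribution at time $t$, and put
\[
f_t=\mu_t/\pi-\one,\qquad x_t=\|f_t\|^2,\qquad m_t=\|f_t\|_\infty .
\]
We have $\langle f_t,\one\rangle=0$, and $f_{t+1}=P_{t+1}f_t$ by (F1).
Since $P_{t+1}$ takes averages, $m_t$ is nonincreasing.
Also $x_t=\sum_v\mu_t(v)f_t(v)\leq m_t$.
Together with \cref{lem:drop}, this gives
\begin{equation}\label{eq:drop}
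x_t^2\leq m_t^2\leq H(x_t-x_{t+1}).
\end{equation}

Fix integers $L\geq1$ and $r\geq0$.
By \cref{eq:drop}, $x_t$ is nonincreasing and $x_tx_{t+1}\leq H(x_t-x_{t+1})$.
Thus $1/x_{t+1}\geq1/x_t+1/H$ as long as $x_{t+1}>0$, and it follows that $x_L\leq H/L$.
Each further step multiplies $\|f_t\|$ by at most $\lambda_\star(P_{t+1})\leq e^{-1/R}$, so $x_{L+r}\leq(H/L)e^{-2r/R}$.
Summing \cref{eq:drop} over the next $L$ steps, we get
\[
L\,m_{2L+r}^2\leq\sum_{t=L+r}^{2L+r-1}m_t^2\leq Hx_{L+r}\leq\frac{H^2}{L}e^{-2r/R}.
\]
That is, $m_{2L+r}\leq(H/L)e^{-r/R}$.
The choice $L=\lceil H\rceil$, $r=\lceil R\log\epsilon^{-1}\rceil$ proves the first assertion.
The choice $L=\lceil2H\rceil$, $r=0$ gives $\tmix(1/2)\leq4H+2\leq6H$.
\end{proof}

\section{Hitting and cover times}\label{sec:hit}

\subsection{Key lemma}
The next lemma covers a fixed target, needed in this section, and a moving target, needed in \cref{sec:coal}.

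\begin{lemma}\label{lem:avoid}
Let $(X_t)_{t\geq 0}$ be a walk with $X_0\sim\pi$, and let $w_0,\dots,w_T\in V$.
If the $w_t$ are all equal, or if $\Pseq$ is lazy, then
\[
\Pr[X_t\neq w_t\text{ for all }0\leq t\leq T]\leq e^{-T/H}.
\]
\end{lemma}
\begin{proof}
Let $f_t(v)=\Pr[X_t=v\text{ and }X_s\neq w_s\text{ for all }s\leq t]/\pi(v)$.
Then $f_t(w_t)=0$.
For $t\geq 1$, (F1) shows that $f_t$ agrees with $P_tf_{t-1}$ at every other vertex.
So \cref{lem:contract} gives
\[
\|f_t\|^2=\langle f_t,P_tf_{t-1}\rangle\leq e^{-1/H}\|f_t\|\,\|f_{t-1}\|.
\]
Since $\|f_0\|\leq1$, the probability in question is $\langle f_T,\one\rangle\leq\|f_T\|\leq e^{-T/H}$.
\end{proof}

\subsection{Upper bounds of hitting and cover times}
\begin{proof}[Proof of \cref{thm:hit}]
We may assume $\tsep<\infty$.
Fix a nonempty set $W\subseteq V$ and put $L=\lceil2H\log(2|W|)/k\rceil$.
Divide time into blocks of $\tsep+L$ steps, and condition on the history up to the start of a block.

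After the first $\tsep$ steps of the block, the distribution of each walker has the form $\frac12\pi+\frac12\nu$ for some probability distribution $\nu$.
We can therefore generate these positions by tossing independent fair coins, one for each walker, and sampling from $\pi$ on heads and from the walker's $\nu$ on tails.
By symmetry, there are at least $k/2$ heads with probability at least $1/2$.

Condition on such an outcome of the coins.
The walkers with heads are independent and have distribution $\pi$.
By \cref{lem:avoid} and a union bound, the probability that some vertex of $W$ is missed by all of them in the rest of the block is at most $|W|e^{-kL/(2H)}\leq1/2$.

Thus, whatever happened earlier, all of $W$ is visited during the block with probability at least $1/4$.
As $\tsep\geq1$, the expected time to visit all of $W$ is at most
\[
4(\tsep+L)\leq8\tsep+\frac{8H\log(2|W|)}{k}.
\]
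Take $|W|=1$ for the hitting time, and $W=V$ for the cover time, using $8\log2\leq6$ and $\log(2n)\leq2\log n$.
For lazy $\Pseq$, the last assertion follows from $\tsep\leq6H$ (\cref{thm:mix}).
\end{proof}

\section{Meeting and coalescing times}\label{sec:coal}
In this section $\Pseq$ is lazy.
We use \cref{lem:avoid}, but neither \cref{thm:mix} nor \cref{thm:hit}.

\subsection{Key lemma}
Write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:guards}
For every initial set $A_0$ and all integers $k\geq1$ and $t\geq0$,
\[
\E\bigl[(|A_t|-k)^+\bigr]\leq|A_0|\,e^{-kt/H}.
\]
\end{lemma}
\begin{proof}
Run $|A_0|+k$ independent walks, with no merging.
One \emph{ordinary} walker starts at each vertex of $A_0$, and $k$ \emph{guards} start from $\pi$.
Guards are always \emph{active}.
An ordinary walker is active at time $t$ if it has not shared a vertex with a guard at any of the times $0,\dots,t$.
Let $N_t$ be the number of active ordinary walkers at time $t$.
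Given the trajectory of an ordinary walker, the guards avoid it independently.
Hence \cref{lem:avoid} gives $\E[N_t]\leq|A_0|e^{-kt/H}$.

We now build $(A_t)_{t\geq0}$ from these walks so that
\begin{equation}\label{eq:invariant}
\text{at each time $t$, every vertex of $A_t$ holds an active walker.}
\end{equation}
This is true at time $0$, because an ordinary walker that is inactive at time $0$ shares its vertex with a guard.
Suppose that it is true at time $t$.
At each $v\in A_t$, select the first active walker there, in some fixed order of the walkers.
Let the destination of $v$ be the position of that walker at time $t+1$.

The selected walkers are distinct, and the selection depends only on the history up to time $t$.
Given that history, the destinations are therefore independent with distributions $P_{t+1}(v,\cdot)$, as the coalescing process requires.
At time $t+1$, each selected walker either is still active or has just met a guard.
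In both cases its vertex holds an active walker, so \cref{eq:invariant} persists.

By \cref{eq:invariant}, $|A_t|\leq k+N_t$, and the lemma follows.
\end{proof}

\subsection{Upper bound of coalescing time}
\begin{proof}[Proof of \cref{thm:coal}]
Let $\sigma_k=\inf\{t\geq0:|A_t|<2k\}$.
We prove $\E[\sigma_k]\leq16H/k$ by downward induction on $k$.
If $k>n/2$, then $\sigma_k=0$.
So let $k\leq n/2$, and assume that $\E[\sigma_{2k}]\leq8H/k$.

Condition on $\sigma_{2k}=s$ and on the set $A_s$, which has fewer than $4k$ vertices.
From time $s$ on, the process is the coalescing process of the shifted sequence.
By Markov's inequality, (F4), and \cref{lem:guards}, under this conditioning
\[
\Pr[\sigma_k>s+t]=\Pr\bigl[|A_{s+t}|-k\geq k\bigr]\leq\frac{|A_s|}{k}\,e^{-kt/H}\leq4e^{-kt/H}.
\]
Sum over $t\geq0$ and remove the conditioning.
Since $k\leq n/2\leq H$ by (F3), we obtain
\[
\E[\sigma_k-\sigma_{2k}]\leq\frac{4}{1-e^{-k/H}}\leq4\Bigl(1+\frac Hk\Bigr)\leq\frac{8H}{k}.
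\]
Hence $\E[\sigma_k]\leq16H/k$.
Finally, $\sigma_1$ is the time at which a single walker remains, so $\tmeet\leq\tcoal\leq16H$.
\end{proof}

\section{Conclusion}
The three main theorems of Shimizu and Shiraga follow from one weighted Cauchy--Schwarz inequality and a short argument for each theorem.
For the coalescing time, adding stationary guards makes mixing estimates unnecessary.
With a constant sequence $\Pseq$, \cref{lem:contract,lem:avoid} and \cref{sec:coal} also form a complete proof of the static bound $\tcoal=O(\thit)$ for lazy reversible chains.
We have not tried to optimize the constants.

\end{document}
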